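\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\ff}{\mathbf f}
\allowdisplaybreaks

\begin{document}

\title[Weak-type inequalities with arbitrary multipliers]{Weighted weak-type inequalities with arbitrary multipliers for Hardy, maximal and potential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26D10, 42B25, 31C45, 47B38}
\keywords{Weak-type inequality, modified Hardy operator, supremum operator, Riesz potential, Wolff potential}

\begin{abstract}
We characterize the weights for which
\[
\Big\|\beta(x)\int_0^x f\Big\|_{L^{q,\infty}(w)}\le C\|f\|_{L^p(v)},\qquad 1\le p<\infty,\quad 0<q<p,
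\]
where $\beta$ is an arbitrary positive measurable function. Mart\'in-Reyes and Ortega solved this problem in 1998 for monotone $\beta$ and $q\ge1$. Our condition is that one explicit function belongs to $L^{r,\infty}(w)$, where $1/r=1/q-1/p$. The result extends to Oinarov kernels and to general measures. We also characterize the corresponding inequalities of Muckenhoupt--Wheeden type for fractional maximal operators and Riesz potentials on $\R^n$, with two arbitrary locally finite measures and an arbitrary multiplier, for all $1<p<\infty$ and $0<q<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about \textit{weak-type inequalities with a multiplier}. These have the form
\begin{equation}\label{E:main}
\sup_{t>0}\,t\,\mu(\{x:\beta(x)\,\mathcal Tf(x)>t\})^{\frac1q}\le C\Big(\int f^p\,d\sigma\Big)^{\frac1p}\quad\text{for every $f\ge0$},
\end{equation}
where $\mathcal T$ is a positive operator, $\sigma$ and $\mu$ are measures and $\beta$ is a positive function. In a strong-type inequality $\beta$ can be absorbed into $\mu$. In~\eqref{E:main} it cannot, and the problem involves three independent weights.

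For the Hardy operator, the product $\beta(x)\int_0^xf$ is known as the \textit{modified Hardy operator}. Power multipliers were treated by Andersen and Muckenhoupt~\cite{AM} and by Sawyer~\cite{S84}, and general multipliers in the range $p\le q$ by Ferreyra~\cite{F}. In the range $1\le q<p$, Mart\'in-Reyes and Ortega~\cite{MO} found a characterization under the assumption that $\beta$ is monotone. Bernardis, Mart\'in-Reyes and Ortega~\cite{BMO} extended it to operators with kernels, again under monotonicity assumptions on the multiplier. Iterated and bilinear versions are studied in~\cite{GO}. To our knowledge, the case of $q<p$ and general $\beta$ has remained open, even without a kernel.

For the maximal operator and the Hilbert transform, inequalities with a multiplier were introduced by Muckenhoupt and Wheeden~\cite{MW}. They led to the mixed inequalities of Sawyer~\cite{S85}, and they are now also used for matrix weights (see~\cite{CS}). Sweeting~\cite{Sw} solved the one-weight problem for the maximal and fractional maximal operators when $p>1$, and Wang and Zhang~\cite{WZ} extended his result to other Lorentz targets. For Riesz potentials, sufficient conditions with $p\le q$ are given in~\cite{CS,W}. Much more is known about general pairs of measures when $\beta=1$. There, weak- and strong-type inequalities are described by testing conditions if $p\le q$ (\cite{S82,S84b,LSU}), and have been studied by means of Wolff potentials if $q<p$ (\cite{COV04,COV06,HHL,HV}). We know of no characterization for these operators in which $\sigma$, $\mu$ and $\beta$ are all arbitrary.

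Our aim is to give such characterizations for all three classes of operators. The basic object will be the \textit{supremum operator}
\begin{equation}\label{E:sup}
\{a_i\}\mapsto\sup_i a_i\phi_i,
\end{equation}
which acts on $\ell^p$ and is built from a fixed family of functions $\phi_i$. We show that Hardy-type and maximal operators can be replaced by operators of this form. We then compute the weak-type norm of~\eqref{E:sup} by a covering argument, which uses only the way the graphs of the $\phi_i$ cross each other. The crossing pattern does not change when every $\phi_i$ is multiplied by $\beta$, and this is why no assumption on $\beta$ is needed. For potentials there is a second term, in which the level sets of $\beta$ do not interact.

The results for Hardy-type operators are stated in Section~\ref{S:2}, and those for maximal and potential operators in Section~\ref{S:3}. The latter require $p>1$; in particular, we say nothing about the problem of Muckenhoupt and Wheeden at $p=1$. Sections~\ref{S:4} and~\ref{S:5} contain the proofs.

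All functions are Borel measurable, and $0<\beta<\infty$. Zeros of a multiplier can be removed by restricting $\mu$. We write $\|\cdot\|_p$ for the norm of $L^p(\sigma)$, $\mu(g>t)$ for $\mu(\{g>t\})$, and $\|g\|_{q,\infty}=\sup_{t>0}t\,\mu(g>t)^{1/q}$. We put $p'=p/(p-1)$ if $p>1$ and $p'=\infty$ if $p\le1$, and we agree that $0\cdot\infty=0$. When $q<p$, the exponent $r$ is given by
\[
\frac1r=\frac1q-\frac1p.
\]
Constants implicit in $\lesssim$ and $\approx$ depend only on $p$, $q$ and, where they occur, on the parameters $D$, $\kappa$, $n$ and $\alpha$. Best constants may be infinite. Finally, for a nonnegative function $g$ and a function $\theta$, we set
\begin{equation}\label{E:bracket}
[g,\theta](x)=g(x)\,\mu\big(\big\{z:\ \theta(z)\ge\theta(x),\ \tfrac12g(x)\le g(z)\le2g(x)\big\}\big)^{\frac1p}.
\end{equation}
Our measures are $\sigma$-finite, so this function is measurable by Tonelli's theorem.

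\section{Hardy type operators with multipliers}\label{S:2}

We start with the modified Hardy operator, for which one condition suffices.

\begin{theorem}\label{T:hardy}
Let $1\le p<\infty$ and $0<q<p$. Let $v>0$, $\beta>0$ and $w\ge0$ be finite functions on $(0,\infty)$. Then
\[
\Big\|\beta(x)\int_0^xf(y)\,dy\Big\|_{L^{q,\infty}(w)}\le C\Big(\int_0^\infty f^pv\Big)^{\frac1p}
\]
holds for some $C$ and every $f\ge0$ if and only if the function
\[
W(x)=\beta(x)\,\|v^{-\frac1p}\|_{L^{p'}(0,x)}\Big(\int_{\{z>x:\ \frac12\beta(x)\le\beta(z)\le2\beta(x)\}}w(z)\,dz\Big)^{\frac1p}
\]
belongs to $L^{r,\infty}(w)$. Moreover, the best constant satisfies $C\approx\|W\|_{L^{r,\infty}(w)}$.
\end{theorem}

We next admit kernels and measures. A function $U\colon\R^2\to[0,\infty)$ is an \textit{Oinarov kernel} (see~\cite{BK,O}) if $U(y,x)$ vanishes for $y>x$, is nonincreasing in $y$ and nondecreasing in $x$, and, for some $D\ge1$,
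\begin{equation}\label{E:oin}
U(y,x)\le D\big(U(y,t)+U(t,x)\big)\quad\text{whenever $y\le t\le x$}.
\end{equation}
Let $\sigma$ and $\mu$ be $\sigma$-finite Borel measures on $\R$ and let $u\colon\R\to[0,\infty)$. Define
\[
Hf(x)=\int_{(-\infty,x]}U(y,x)u(y)f(y)\,d\sigma(y),
\]
\[
S_1(x)=\|U(\cdot,x)u\|_{p'},\qquad S_2(x)=\|u\chi_{(-\infty,x]}\|_{p'}.
\]
We write $\iota(x)=x$, and we fix a countable dense set $Y\subset\R$ which contains all the atoms of $\sigma$. This set serves only to make the supremum below measurable, and any choice will do.

\begin{theorem}\label{T:kernel}
Let $0<q<p<\infty$. If $p<1$, assume that $\sigma$ is the counting measure of $\Z$. Let $U$ be an Oinarov kernel and define
\[
W_1=S_1\cdot[\beta,\iota],\qquad W_2=\sup_{y\in Y}S_2(y)\,[\beta\,U(y,\cdot),\iota].
\]
Then~\eqref{E:main} holds for $\mathcal T=H$ if and only if $W_1$ and $W_2$ belong to $L^{r,\infty}(\mu)$. Moreover, the best constant satisfies $C\approx\|W_1\|_{r,\infty}+\|W_2\|_{r,\infty}$.
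\end{theorem}

Dropping monotonicity enlarges the problem considerably. Let $\mu$ be Lebesgue measure, let $w_j>0$, and put $\beta(x)=(w_j/(x-j))^{1/q}$ on $(j,j+1)$, $j\in\Z$. If $g$ equals a constant $g_j$ on each of these intervals, then
\[
\|\beta g\|_{q,\infty}^q=\sup_{t>0}\sum_j\min\{t^q,w_jg_j^q\}=\sum_jw_jg_j^q.
\]
Thus the discrete \textit{strong}-type inequalities for Oinarov kernels characterized in~\cite{GPU} are, for finite exponents, instances of~\eqref{E:main} with an oscillating multiplier.

\section{Maximal and potential operators with multipliers}\label{S:3}

In this section $1<p<\infty$, and $\sigma$ and $\mu$ are locally finite Borel measures on $\R^n$. The operators of interest are
\[
I_\alpha f(x)=\int_{\R^n}\frac{f(y)\,d\sigma(y)}{|x-y|^{n-\alpha}}\quad(0<\alpha<n),\qquad
M_\alpha f(x)=\sup_{Q\ni x}|Q|^{\frac\alpha n-1}\int_Qf\,d\sigma\quad(0\le\alpha<n),
\]
where the supremum is over cubes with sides parallel to the axes. We treat them through their dyadic versions. Let $\D$ be the set of cubes of positive $\sigma$-measure in one of the grids
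\[
\{2^{-j}([0,1)^n+m+(-1)^j\tau):j\in\Z,\ m\in\Z^n\},\qquad\tau\in\{0,\tfrac13,\tfrac23\}^n.
\]
From now on, cubes belong to $\D$. Given numbers $c_Q\in[0,\infty)$, put $\av fQ=\sigma(Q)^{-1}\int_Qf\,d\sigma$ and
\[
Tf=\sum_Qc_Q\av fQ\chi_Q,\qquad Mf=\sup_Qc_Q\av fQ\chi_Q.
\]
It is well known that every ball lies in a cube of comparable diameter from one of these grids. Hence, with $c_Q=|Q|^{\alpha/n-1}\sigma(Q)$, the functions $I_\alpha f$ and $M_\alpha f$ are pointwise equivalent to the sums over $\tau$ of $Tf$ and of $Mf$, respectively. The next two theorems therefore characterize~\eqref{E:main} for $M_\alpha$ and $I_\alpha$: the conditions have to hold for each of the $3^n$ grids.

Define
\[
\psi_Q=\sum_{R\subseteq Q}c_R\chi_R,\qquad\eta_Q=\sup_{R\subseteq Q}c_R\chi_R.
\]
If $h=\{h_Q\}$ is either of the families $\psi$ and $\eta$, we set
\[
A(h)=\begin{cases}
\displaystyle\sup_Q\sigma(Q)^{-\frac1p}\|\beta h_Q\|_{q,\infty}&\text{if $p\le q$},\\[3mm]
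\displaystyle\Big\|\sup_Q\sigma(Q)^{-\frac1p}[\beta h_Q,h_Q]\Big\|_{r,\infty}&\text{if $q<p$}.
\end{cases}
\]

\begin{theorem}\label{T:max}
Let $1<p<\infty$ and $0<q<\infty$. Then~\eqref{E:main} holds for $\mathcal T=M$ if and only if $A(\eta)<\infty$. Moreover, the best constant satisfies $C\approx A(\eta)$.
\end{theorem}

For $T$ we need some more notation. For $k\in\Z$, let $X_k=\{4^k\le\beta<4^{k+1}\}$, let $\mu_k$ be the restriction of $\mu$ to $X_k$, and let
\[
T_Q^*\mu_k=\sum_{R\subseteq Q}c_R\frac{\mu_k(R)}{\sigma(R)}\chi_R.
\]
Given $\lambda>0$, let $g_{Q,k}(\lambda)$ be the largest number $g\ge0$ such that
\begin{equation}\label{E:g}
(\lambda g)^p\sigma(Q)\le\int_Q\min\{1,4^kg\,\psi_Q\}\,d\mu_k.
\end{equation}
This yields the truncated Wolff potential
\[
P_\lambda(x)=4^k\sum_{Q\ni x}c_Q\,g_{Q,k}(\lambda),\qquad x\in X_k.
\]
Without the minimum in~\eqref{E:g}, $P_\lambda$ would equal $(4^k/\lambda)^{p'}$ times the Wolff potential of $\mu_k$ introduced in~\cite{COV04}. The following theorem is the main result of this section. Cubes with $\mu_k(Q)=0$ are omitted from its suprema.

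\begin{theorem}\label{T:pot}
Let $1<p<\infty$ and $0<q<\infty$. Then~\eqref{E:main} holds for $\mathcal T=T$ if and only if $A(\psi)<\infty$ and one of the following conditions is satisfied:

\textup{(i)} $p\le q$ and
\[
B_1:=\sup_{k\in\Z}\,\sup_Q\,4^k\mu_k(Q)^{-\frac1{q'}}\|T_Q^*\mu_k\|_{p'}<\infty;
\]

\textup{(ii)} $1<q<p$ and $B_2:=\|V\|_{r,\infty}<\infty$, where
\[
V(x)=4^k\sup_{Q\ni x}\mu_k(Q)^{-\frac1{p'}}\|T_Q^*\mu_k\|_{p'},\qquad x\in X_k;
\]

\textup{(iii)} $0<q<p$ and
\[
B_3:=\sup_{\lambda>0}\lambda\,\mu(P_\lambda>1)^{\frac1r}<\infty.
\]
Moreover, in each of the three ranges the best constant satisfies $C\approx A(\psi)+B_i$ with the corresponding index $i$.
\end{theorem}

It is not enough to know the usual weak-type inequality uniformly on the sets $X_k$. For example, take $\sigma=\delta_0$, $d\mu=|x|^{-n}\chi_{\{|x|>1\}}\,dx$ and $\beta(x)=\max\{1,|x|\}^{n-\alpha}$. Then $\beta I_\alpha f=f(0)$ $\mu$-a.e. Since $\sup_k\mu(X_k)<\infty$ and $\mu(\R^n)=\infty$, the inequality holds uniformly for the measures $\mu_k$ and fails for $\mu$.

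When $\sigma$ is Lebesgue measure, the two conditions for $q<p$ reduce to a single one, which involves only the classical Wolff potential.

\begin{theorem}\label{T:trace}
Let $1<p<\infty$, $0<q<p$, $0<\alpha<n$, and let $\sigma$ be Lebesgue measure. Define
\[
\mathcal W(x)=\beta(x)\bigg(\int_0^\infty\Big(\frac{\mu_k(B(x,\rho))}{\rho^{\,n-\alpha p}}\Big)^{p'-1}\frac{d\rho}\rho\bigg)^{\frac1{p'}},\qquad x\in X_k.
\]
Then~\eqref{E:main} holds for $\mathcal T=I_\alpha$ if and only if $\mathcal W\in L^{r,\infty}(\mu)$. Moreover, the best constant satisfies $C\approx\|\mathcal W\|_{r,\infty}$.
\end{theorem}

\section{Proofs of the results of Section~\ref{S:2}}\label{S:4}

We first study the operator~\eqref{E:sup} on an arbitrary $\sigma$-finite measure space $(X,\mu)$. For a countable family $\Phi=\{\phi_i\}$ of nonnegative functions, let $C_\Phi$ be the best constant in
\[
\big\|\beta\sup_ia_i\phi_i\big\|_{q,\infty}\le C_\Phi\Big(\sum_ia_i^p\Big)^{\frac1p},\qquad a_i\ge0.
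\]
We shall use three simple facts. First, $g_j\uparrow g$ implies $\|g_j\|_{q,\infty}\uparrow\|g\|_{q,\infty}$; we refer to this as monotone convergence. Second, if $\mathcal T$ is order preserving and positively homogeneous, and $C$ is the best constant in~\eqref{E:main}, then
\begin{equation}\label{E:test}
\phi_i\le\mathcal Tf_i\ \text{ and }\ \|f_i\|_p\le2\ \text{ for all $i$}\quad\Longrightarrow\quad C_\Phi\le2C.
\end{equation}
This follows by testing on $f=\sup_ia_if_i$. Third, for $q<p$ and finite $B,s,c\ge0$,
\begin{equation}\label{E:opt}
\inf_{\lambda>0}\big((B/\lambda)^r+c(\lambda s)^p\big)\le(1+c)(Bs)^q.
\end{equation}
This is clear if $Bs=0$, and otherwise one takes $\lambda$ with $(B/\lambda)^r=(\lambda s)^p$.

\begin{lemma}\label{L:layer}
Let $0<p<\infty$, $g\colon X\to[0,\infty)$ and $\theta\colon X\to\R$. Then, for all $s,\lambda>0$,
\[
\mu(\{g>s\}\cap\{[g,\theta]\le\lambda\})\le(1-2^{-p})^{-1}(\lambda/s)^p.
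\]
\end{lemma}

\begin{proof}
For $j\ge0$, let $E_j=\{2^js<g\le2^{j+1}s\}\cap\{[g,\theta]\le\lambda\}$. If $x\in E_j$, then $E_j\cap\{\theta\ge\theta(x)\}$ is contained in the set appearing in~\eqref{E:bracket}. Its measure is therefore at most $(\lambda/(2^js))^p$. If $E_j$ is nonempty, it is the union of an increasing sequence of such sets, so $\mu(E_j)$ obeys the same bound. Summing over $j$ gives the assertion.
\end{proof}

The next theorem is the key step. Its hypothesis says that, for $i<j$, the quotient $\phi_i/\phi_j$ is almost decreasing with respect to $\theta_j$.

\begin{theorem}\label{T:sup}
Let $0<q<p<\infty$ and $\kappa\ge1$. Let $\phi_i\colon X\to[0,\infty)$ and $\theta_i\colon X\to\R$ be indexed by a countable totally ordered set. Assume that
\begin{equation}\label{E:cross}
\phi_i(z)\phi_j(x)\le\kappa\,\phi_i(x)\phi_j(z)
\end{equation}
whenever $i<j$, $\phi_j(x)\phi_j(z)>0$ and $\theta_j(z)\ge\theta_j(x)$. Put $W=\sup_i[\beta\phi_i,\theta_i]$. Then $C_\Phi\approx\|W\|_{r,\infty}$.
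\end{theorem}

\begin{proof}
By monotone convergence, we may assume that the index set is $\{1,\dots,N\}$. Write $g_i=\beta\phi_i$. By Lemma~\ref{L:layer}, for every $\lambda>0$,
\[
\mu\big(\max_ia_ig_i>1\big)\le\mu(W>\lambda)+(1-2^{-p})^{-1}\lambda^p\sum_ia_i^p.
\]
Hence~\eqref{E:opt} and homogeneity give $C_\Phi\lesssim\|W\|_{r,\infty}$.

Conversely, assume that $C_\Phi<\infty$. Fix $\lambda>0$ and put $\delta=1/(5\kappa)$. We construct numbers $a_j$ and sets $Z_j$ by induction on $j$. Let
\[
E_j=\{x:\ [g_j,\theta_j](x)>\lambda\ \text{ and }\ a_ig_i(x)\le\delta\text{ for all $i<j$}\}.
\]
If $E_j$ is empty, put $a_j=0$ and $Z_j=\emptyset$. Otherwise, every $x\in E_j$ satisfies
\[
\lambda^p<g_j(x)^p\,\mu\big(g_j\ge\tfrac12g_j(x)\big)\le(2C_\Phi)^qg_j(x)^{p-q},
\]
so $\inf_{E_j}g_j>0$. Choose $x_j\in E_j$ with $g_j(x_j)<2\inf_{E_j}g_j$, and put
\[
a_j=\frac1{g_j(x_j)},\qquad Z_j=\big\{z:\ \theta_j(z)\ge\theta_j(x_j),\ \tfrac12\le a_jg_j(z)\le2\big\}.
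\]
In both cases $\mu(Z_j)\ge\lambda^pa_j^p$, and $a_jg_j\ge\frac12$ on $E_j\cup Z_j$.

The sets $Z_j$ are pairwise disjoint. Indeed, let $i<j$ and $z\in Z_j$. The inequality~\eqref{E:cross} remains true with $g_i,g_j$ in place of $\phi_i,\phi_j$, and so
\[
a_ig_i(z)\le\kappa\,a_ig_i(x_j)\,a_jg_j(z)\le2\kappa\delta<\tfrac12.
\]
Thus $z\notin Z_i$.

The set $E=\{\max_ia_ig_i>\delta\}$ contains every $Z_j$ and every $E_j$. By the definition of $E_j$, it then contains $\{W>\lambda\}$. Furthermore,
\[
\mu(E)^{\frac1q}\le5\kappa C_\Phi\Big(\sum_ja_j^p\Big)^{\frac1p}\le\frac{5\kappa C_\Phi}\lambda\Big(\sum_j\mu(Z_j)\Big)^{\frac1p}\le\frac{5\kappa C_\Phi}\lambda\,\mu(E)^{\frac1p}.
\]
The first inequality shows that $\mu(E)$ is finite. Consequently, $\lambda\,\mu(W>\lambda)^{1/r}\le5\kappa C_\Phi$.
\end{proof}

We now pass from $H$ to supremum operators. For strong-type inequalities, equivalences between kernel operators and supremum operators, with the factor $S_2$ accounting for the exponent $p$, were proved by Gogatishvili, Pick and \"Unver~\cite{GPU}. We need a pointwise form of this reduction. The splitting along level sets of $Hf$ used in it is standard for Oinarov kernels (cf.~\cite{O}). The restriction to $z\ge x$ in $W_2$ has a counterpart in K\v repela's strong-type conditions~\cite{K}.

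\begin{proof}[Proof of Theorem~\ref{T:kernel}]
If $u_j\uparrow u$, then the corresponding $C$, $W_1$ and $W_2$ increase to those of $u$. We may thus assume that $u$ is bounded and vanishes outside a bounded set of finite $\sigma$-measure. Then $S_1$ and $S_2$ are finite and nondecreasing. For a countable set $Z\subset\R$, consider the families
\[
\Phi_Z=\{S_1(t)\chi_{[t,\infty)}\}_{t\in Z},\qquad\Psi=\{S_2(y)U(y,\cdot)\}_{y\in Y},
\]
with the natural order of the indices and with all $\theta_i=\iota$. The first satisfies~\eqref{E:cross} with $\kappa=1$. The second satisfies it with $\kappa=2D$, because, for $y<y'\le x\le z$,
\[
U(y,z)U(y',x)\le D\big(U(y,y')+U(y',z)\big)U(y',x)\le2D\,U(y,x)U(y',z).
\]
The function which Theorem~\ref{T:sup} associates with $\Phi_Z$ is $[\beta,\iota](x)\sup_{t\in Z,\,t\le x}S_1(t)$. Therefore
\begin{equation}\label{E:two}
C_{\Phi_Z}\lesssim\|W_1\|_{r,\infty},\qquad C_\Psi\approx\|W_2\|_{r,\infty},
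\end{equation}
and the first relation is an equivalence if $Z$ is dense and contains the discontinuities of $S_1$.

\textit{Necessity.} Under our assumptions, H\"older's inequality $\int fg\,d\sigma\le\|f\|_p\|g\|_{p'}$ holds and is sharp, also when $p<1$. So, for each $t$, there is $f\ge0$ with $\|f\|_p\le2$ and $Hf(t)\ge S_1(t)$. Since $Hf$ is nondecreasing, $Hf\ge S_1(t)\chi_{[t,\infty)}$. Likewise, for each $y$, there is $f\ge0$ with $\|f\|_p\le2$ and $\int_{(-\infty,y]}uf\,d\sigma\ge S_2(y)$, whence $Hf\ge S_2(y)U(y,\cdot)$. By~\eqref{E:test}, we get $\|W_1\|_{r,\infty}+\|W_2\|_{r,\infty}\lesssim C$.

\textit{Sufficiency.} Let $f\ge0$ belong to $L^p(\sigma)$. Put
\[
F(t)=\int_{(-\infty,t]}uf\,d\sigma,\qquad G=Hf,\qquad\Sigma(x)=\sup_{t\le x}U(t,x)F(t).
\]
The functions $F$ and $G$ are finite and nondecreasing. Since $F$ is continuous outside $Y$ and $U(\cdot,x)$ is nonincreasing, the supremum defining $\Sigma$ may be taken over $t\in Y$.

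Let $Y_0\subset Y$ be finite. For those $k\in\Z$ for which it exists, let $y_k$ be the least $y\in Y_0$ with $2^k<F(y)\le2^{k+1}$, and put $b_k=\|f\chi_{\{2^{k-1}<F\le2^{k+1}\}}\|_p$. As $\int_{\{F\le2^{k-1}\}}uf\,d\sigma\le2^{k-1}$, we have
\[
2^{k-1}\le\int_{(-\infty,y_k]\cap\{F>2^{k-1}\}}uf\,d\sigma\le b_kS_2(y_k).
\]
Hence
\[
\max_{y\in Y_0}U(y,\cdot)F(y)\le\max_k2^{k+1}U(y_k,\cdot)\le4\max_kb_kS_2(y_k)U(y_k,\cdot).
\]
Since $\sum_kb_k^p\le2\|f\|_p^p$, letting $Y_0\uparrow Y$ and using~\eqref{E:two}, we obtain
\begin{equation}\label{E:Sigma}
\|\beta\Sigma\|_{q,\infty}\lesssim\|W_2\|_{r,\infty}\|f\|_p.
\end{equation}

Next, put $d=2D$ and $a_k=\|f\chi_{\{d^{k-1}<G\le d^{k+1}\}}\|_p$, so that $\sum_ka_k^p\le2\|f\|_p^p$. Suppose that $d^k<G(x)\le d^{k+1}$. The set $J=\{G\le d^{k-1}\}$ is empty or a half-line lying to the left of $x$. By~\eqref{E:oin},
\[
\int_JU(y,x)u(y)f(y)\,d\sigma(y)\le D\sup_{t\in J}\big(G(t)+U(t,x)F(t)\big)\le\tfrac12G(x)+D\Sigma(x).
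\]
By H\"older's inequality, the integral over $(-\infty,x]\setminus J$ is at most $a_kS_1(x)$. Thus $G(x)\le2a_kS_1(x)+2D\Sigma(x)$. It follows that $G\le4D\Sigma$ outside the union $E$ of the disjoint sets
\[
E_k=\{d^k<G\le d^{k+1}\}\cap\{G\le4a_kS_1\}.
\]
For each nonempty $E_k$, choose a nonincreasing sequence $\{t_{k,j}\}_j$ in $E_k$ such that $E_k\subset\bigcup_j[t_{k,j},\infty)$. On $E_k$ we have $G\le d\,G(t_{k,j})\le4d\,a_kS_1(t_{k,j})$. Therefore
\[
G\sum_k\chi_{E_k\cap[t_{k,j},\infty)}\le4d\sup_ka_kS_1(t_{k,j})\chi_{[t_{k,j},\infty)}.
\]
Applying~\eqref{E:two} with $Z=\{t_{k,j}\}_k$ and letting $j\to\infty$, we get $\|\beta G\chi_E\|_{q,\infty}\lesssim\|W_1\|_{r,\infty}\|f\|_p$. Together with~\eqref{E:Sigma}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hardy}]
Apply Theorem~\ref{T:kernel} with $d\sigma=dx$ and $d\mu=w\,dx$ on $(0,\infty)$, $u=v^{-1/p}$, and $U(y,x)=1$ for $y\le x$. Then $S_1=S_2$ and $W_2\le W_1=W$.
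\end{proof}

\section{Proofs of the results of Section~\ref{S:3}}\label{S:5}

For $h=\psi$ or $h=\eta$, let $\Phi(h)=\{\sigma(Q)^{-1/p}h_Q\}_{Q\in\D}$.

\begin{lemma}\label{L:A}
Let $1<p<\infty$ and $0<q<\infty$. Then $C_{\Phi(h)}\approx A(h)$ for $h=\psi$ and for $h=\eta$.
\end{lemma}

\begin{proof}
If $p\le q$, then $C_\Phi=\sup_i\|\beta\phi_i\|_{q,\infty}$ for every family $\Phi$. This follows from the subadditivity of $\mu$ and from $\sum a_i^q\le(\sum a_i^p)^{q/p}$.

Let $q<p$. If some $h_Q$ is infinite on a set of positive $\mu$-measure, then both quantities are infinite. Otherwise, after removing a null set, all the $h_Q$ are finite. Order $\D$ so that larger cubes come first, with ties broken arbitrarily, and take $\theta_Q=h_Q$. For disjoint cubes the left-hand side of~\eqref{E:cross} vanishes. If $Q'\subsetneq Q$, then on $Q'$ we have $\psi_Q=b+\psi_{Q'}$ and $\eta_Q=\max\{b',\eta_{Q'}\}$ with constants $b,b'\ge0$. So $h_Q/h_{Q'}$ is a nonincreasing function of $h_{Q'}$ on $\{h_{Q'}>0\}$. This is~\eqref{E:cross} with $\kappa=1$, and Theorem~\ref{T:sup} applies.
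\end{proof}

We recall the standard construction of principal cubes. Let $f\ge0$ belong to $L^p(\sigma)$, and consider a finite subfamily of $\D$. Going from larger cubes to smaller ones, call $Q$ \textit{principal} if $\av fQ>2\av fF$ for every principal $F\supsetneq Q$. Let $\pi Q$ be the smallest principal cube containing $Q$. Then
\begin{equation}\label{E:principal}
\av fQ\le2\av f{\pi Q},\qquad\sum_{F\text{ principal}}\av fF^p\,\sigma(F)\lesssim\|f\|_p^p.
\end{equation}
The second estimate follows from $\sum_F\av fF^p\chi_F\le2\sup_Q\av fQ^p\chi_Q$ and Doob's inequality.

\begin{proof}[Proof of Theorem~\ref{T:max}]
Since $\eta_Q\le M\chi_Q$, \eqref{E:test} gives $C_{\Phi(\eta)}\le2C$. Conversely, if the supremum in $Mf$ is restricted to finitely many cubes, then it is at most $2\max_F\av fF\eta_F$, where $F$ runs over the principal cubes. By~\eqref{E:principal} and monotone convergence, $C\lesssim C_{\Phi(\eta)}$. It remains to use Lemma~\ref{L:A}.
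\end{proof}

For a sequence $\ff=\{f_k\}_{k\in\Z}$ of nonnegative functions, put
\[
L\ff=\sum_k4^k\chi_{X_k}Tf_k,\qquad\|\ff\|=\Big(\sum_k\|f_k\|_p^p\Big)^{\frac1p},
\]
and let $C_L$ be the best constant in $\|L\ff\|_{q,\infty}\le C_L\|\ff\|$. The next lemma shows that all interaction between the sets $X_k$ is carried by a supremum operator. Splitting along the level sets of the multiplier goes back to~\cite{S85}.

\begin{lemma}\label{L:split}
Let $1<p<\infty$ and $0<q<\infty$. The best constant in~\eqref{E:main} for $\mathcal T=T$ satisfies $C\approx C_{\Phi(\psi)}+C_L$.
\end{lemma}

\begin{proof}
We have $C_{\Phi(\psi)}\le2C$ by~\eqref{E:test}, and $C_L\le C$ because $L\ff\le\beta\,T(\sup_kf_k)$.

For the converse we may restrict the sum in $T$ to finitely many cubes, which does not increase $C_{\Phi(\psi)}$ or $C_L$. Let $f\ge0$ belong to $L^p(\sigma)$. With $F$ running over the principal cubes, put
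\[
s_Q=\sum_{R\supsetneq Q}c_R\av f{\pi R},\qquad
f_k=\max_{F:\ 4^{-k-1}<s_F\le4^{-k}}\av fF\chi_F,\qquad
h=\max_F\av fF\psi_F,
\]
where an empty maximum is zero. By~\eqref{E:principal}, $\|\ff\|\lesssim\|f\|_p$ and $\|\beta h\|_{q,\infty}\lesssim C_{\Phi(\psi)}\|f\|_p$. By homogeneity, it therefore suffices to prove that
\begin{equation}\label{E:incl}
\{\beta\,Tf>8\}\subset\{L\ff+\beta h>\tfrac34\}.
\end{equation}

Let $x\in X_k$ and $\beta(x)Tf(x)>8$. Let $Q_1\supsetneq\dots\supsetneq Q_N$ be the cubes containing $x$. Write $s_i=s_{Q_i}$ and $s_{N+1}=\sum_{i=1}^Nc_{Q_i}\av f{\pi Q_i}$. Then $s_1=0$ and $s_{N+1}\ge\frac12Tf(x)>4^{-k}$. Let $a$ and $b$ be the largest indices with $s_a\le4^{-k-1}$ and $s_b\le4^{-k}$. Then $a\le b\le N$ and
\[
\sum_{i=a}^bc_{Q_i}\av f{\pi Q_i}=s_{b+1}-s_a>\tfrac34\,4^{-k}.
\]
The terms with $\pi Q_i=\pi Q_a$ add up to at most $h(x)$. For any other term, $\pi Q_i=Q_j$ with $a<j\le b$. Then $4^{-k-1}<s_j\le4^{-k}$, so $f_k\ge\av f{\pi Q_i}$ on $Q_i$. These terms thus add up to at most $Tf_k(x)$. Multiplying by $4^k$ and using $4^k\le\beta(x)$, we obtain~\eqref{E:incl}.
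\end{proof}

It remains to evaluate $C_L$. In the next three lemmas we replace $\D$ by a finite subfamily in all the definitions, and we restrict $\mu$ to finitely many of the sets $X_k$. We call this the \textit{finite setting}. In it, $C_L<\infty$, and by continuity equality holds in~\eqref{E:g} for $g=g_{Q,k}(\lambda)$. Also $B_3<\infty$, because $P_\lambda$ vanishes outside a fixed set of finite measure and $g_{Q,k}(\lambda)\le\lambda^{-1}(\mu(Q)/\sigma(Q))^{1/p}$.

The first lemma adapts the testing argument of~\cite{S84b,LSU}. For $\beta=1$, the function $V$ is essentially the abstract Wolff potential of~\cite{HHL}.

\begin{lemma}\label{L:B12}
In the finite setting, $C_L\approx B_1$ if $1<p\le q<\infty$, and $C_L\approx B_2$ if $1<q<p<\infty$.
\end{lemma}

\begin{proof}
For each $k$, let $\mathcal Q_k$ be a family of pairwise disjoint cubes. Put
\[
E=\bigcup_k\bigcup_{Q\in\mathcal Q_k}(Q\cap X_k),\qquad
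\Gamma=\Big(\sum_k\sum_{Q\in\mathcal Q_k}4^{kp'}\|T_Q^*\mu_k\|_{p'}^{p'}\Big)^{\frac1{p'}},
\]
and
\[
\Lambda(\ff)=\sum_k\sum_{Q\in\mathcal Q_k}4^k\int f_k\,T_Q^*\mu_k\,d\sigma
=\sum_k\sum_{Q\in\mathcal Q_k}\int4^k\sum_{R\subseteq Q}c_R\av{f_k}R\chi_R\,d\mu_k.
\]
By duality, $\Gamma=\sup_{\|\ff\|\le1}\Lambda(\ff)$. Since $\Lambda(\ff)\le\int_EL\ff\,d\mu\le q'\|L\ff\|_{q,\infty}\mu(E)^{1/q'}$, we get
\[
\Gamma\le q'C_L\,\mu(E)^{\frac1{q'}}.
\]
Taking a single $k$ and a single cube gives $B_1\le q'C_L$. If $q<p$, let $\mathcal Q_k$ consist of the maximal cubes with $4^k\|T_Q^*\mu_k\|_{p'}>\lambda\mu_k(Q)^{1/p'}$. Then $E=\{V>\lambda\}$ and $\Gamma\ge\lambda\mu(E)^{1/p'}$. As $1/p'-1/q'=1/r$, we obtain $B_2\le q'C_L$.

For the converse, let $B$ stand for $B_1$ or $B_2$ according to the case. For any families $\mathcal Q_k$ we have $\Gamma\lesssim B\mu(E)^{1/q'}$. If $p\le q$, this follows from $p'/q'\ge1$. If $1<q<p$, then $r>p'$ and
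\[
\Gamma^{p'}\le\int_EV^{p'}d\mu\lesssim B_2^{p'}\mu(E)^{1-\frac{p'}r}=B_2^{p'}\mu(E)^{\frac{p'}{q'}}.
\]
Given $\ff$ with $\|\ff\|<\infty$ and $t>0$, let $\mathcal Q_k$ consist of the maximal cubes $Q$ with $4^k\sum_{R\supseteq Q}c_R\av{f_k}R>t$. Then $E=\{L\ff>t\}$. By maximality, $4^k\sum_{R\subseteq Q}c_R\av{f_k}R\chi_R>t$ on $Q\cap X_k\cap\{L\ff>2t\}$ for $Q\in\mathcal Q_k$. Hence
\[
t\,\mu(L\ff>2t)\le\Lambda(\ff)\lesssim B\|\ff\|\,\mu(L\ff>t)^{\frac1{q'}}.
\]
Multiplying by $t^{q-1}$ and taking the supremum, we find that $\|L\ff\|_{q,\infty}^q\lesssim B\|\ff\|\,\|L\ff\|_{q,\infty}^{q-1}$. Since $\|L\ff\|_{q,\infty}$ is finite, $C_L\lesssim B$.
\end{proof}

We shall need the following estimate of Cascante, Ortega and Verbitsky~\cite[Proposition~2.2]{COV04}. If $1<s<\infty$ and $b_Q\ge0$, then, with a constant $c_s$ depending only on $s$,
\begin{equation}\label{E:COV}
\int\Big(\sum_Q\frac{b_Q}{\sigma(Q)}\chi_Q\Big)^sd\sigma\le c_s\sum_Qb_Q\Big(\frac1{\sigma(Q)}\sum_{R\subseteq Q}b_R\Big)^{s-1}.
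\end{equation}
Whenever $k$ and $\lambda$ are fixed in the next two proofs, we absorb the factor $4^k$ into the coefficients $c_Q$, and hence into $T$ and $\psi_Q$, and we write $g_Q=g_{Q,k}(\lambda)$. Then $L\ff=Tf_k$ and $P_\lambda=\sum_Qc_Qg_Q\chi_Q$ on $X_k$, and
\begin{equation}\label{E:geq}
(\lambda g_Q)^p\sigma(Q)=\int_Q\min\{1,g_Q\psi_Q\}\,d\mu_k.
\end{equation}

\begin{lemma}\label{L:upper}
Let $1<p<\infty$ and $0<q<p$. In the finite setting, $C_L\lesssim B_3$.
\end{lemma}

\begin{proof}
Fix $\lambda$ and $k$. Let $\nu$ be the restriction of $\mu_k$ to $\{P_\lambda\le1\}$, and let $N<\infty$ be the norm of $T\colon L^p(\sigma)\to L^{p,\infty}(\nu)$. We claim that $N\lesssim\lambda$.

We may assume that $K=N/\lambda>1$. Since $\psi_Q\le T\chi_Q$, we have $\nu(g_Q\psi_Q>s)\le(Ng_Q/s)^p\sigma(Q)$. Using this and~\eqref{E:geq}, we get
\begin{align*}
\int g_Q\psi_Q\,d\nu&\le K\int\min\{1,g_Q\psi_Q\}\,d\mu_k+\int_K^\infty\nu(g_Q\psi_Q>s)\,ds\\
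&\le\Big(K\lambda^p+\frac{N^pK^{1-p}}{p-1}\Big)g_Q^p\,\sigma(Q)=p'N\lambda^{p-1}g_Q^p\,\sigma(Q).
\end{align*}
Therefore
\begin{equation}\label{E:untrunc}
\Big(\frac1{\sigma(Q)}\int\psi_Q\,d\nu\Big)^{p'-1}\lesssim N^{p'-1}\lambda\,g_Q.
\end{equation}
This is also true when $g_Q=0$. In that case $\psi_Q=0$ $\mu_k$-a.e., since otherwise, as $p>1$, all small $g>0$ would satisfy~\eqref{E:g}.

Let $E=\{Tf>t\}$ and $b_Q=c_Q\nu(E\cap Q)$. Then $\sum_{R\subseteq Q}b_R\le\int\psi_Q\,d\nu$, and $\sum_Qb_Qg_Q=\int_EP_\lambda\,d\nu\le\nu(E)<\infty$. By H\"older's inequality, \eqref{E:COV} with $s=p'$, and~\eqref{E:untrunc},
\[
t\,\nu(E)\le\int_ETf\,d\nu=\int f\sum_Q\frac{b_Q}{\sigma(Q)}\chi_Q\,d\sigma\lesssim\|f\|_p\big(N^{p'-1}\lambda\,\nu(E)\big)^{\frac1{p'}}.
\]
Thus $N^{p'}\lesssim N^{p'-1}\lambda$, and the claim follows.

Applying the claim for every $k$, we obtain, with $c$ depending only on $p$,
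\[
\mu(L\ff>1)\le\mu(P_\lambda>1)+c\lambda^p\sum_k\|f_k\|_p^p\le(B_3/\lambda)^r+c(\lambda\|\ff\|)^p.
\]
The assertion follows from~\eqref{E:opt} and homogeneity.
\end{proof}

\begin{lemma}\label{L:lower}
Let $1<p<\infty$ and $0<q<p$. In the finite setting, $B_3\lesssim C_L$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$. We shall construct $\ff$ with $\|\ff\|<\infty$ such that
\begin{gather}
\mu(P_\lambda>2)\le\mu(L\ff>\tfrac12),\label{E:cover}\\
\lambda^p\|\ff\|^p\lesssim\mu(P_\lambda>1)+\sum_{i=0}^\infty\mu(L\ff>2^i).\label{E:cost}
\end{gather}
Fix $k$, and let $\Omega=\{\sum_Qc_Qg_Q\chi_Q>1\}$. Put $\gamma_Q=g_Q$ if $Q\subset\Omega$, and $\gamma_Q=0$ otherwise. For $Q\subseteq F$, let $d(F,Q)=\sum_{Q\subsetneq R\subseteq F}c_R$, so that $\psi_F=d(F,Q)+\psi_Q$ on $Q$. Going from larger cubes to smaller ones, we \textit{select} $Q$ if $\gamma_Q>0$ and
\begin{equation}\label{E:select}
\gamma_Q>2\gamma_F\ \text{ for every $F\supsetneq Q$},\qquad\sum_{F\supsetneq Q}\gamma_F\,d(F,Q)\le1.
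\end{equation}
Here and below, $F$ runs over the selected cubes. Define
\[
f_k=\sum_F\gamma_F\chi_F,\qquad v=\sum_F\gamma_F\psi_F=\sum_Qc_Q\chi_Q\sum_{F\supseteq Q}\gamma_F.
\]
Then $v\le Tf_k$.

Let $x\in X_k$ and $P_\lambda(x)>2$. The cubes which contain $x$ and are not contained in $\Omega$ contribute at most $1$ to $P_\lambda(x)$, because the smallest of them contains a point outside $\Omega$. Hence $\sum_{Q\ni x}c_Q\gamma_Q>1$. If the second condition in~\eqref{E:select} fails for some $Q\ni x$, then $v(x)>1$. Otherwise every $Q\ni x$, selected or not, satisfies $\gamma_Q\le2\sum_{F\supseteq Q}\gamma_F$, and so $v(x)>\frac12$. This proves~\eqref{E:cover}.

By the first condition in~\eqref{E:select}, $f_k\le2\max_F\gamma_F\chi_F$. Thus~\eqref{E:geq} gives
\[
\lambda^p\|f_k\|_p^p\le2^p\sum_F(\lambda\gamma_F)^p\sigma(F)=2^p\int_\Omega\sum_F\min\{1,\gamma_F\psi_F\}\,d\mu_k.
\]
Let $z$ lie in a selected cube, and let $G$ be the smallest such cube. Using both conditions in~\eqref{E:select} and the estimate $\gamma_G\psi_G\le Tf_k$, we get
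\begin{align*}
\sum_F\min\{1,\gamma_F\psi_F(z)\}&\le\sum_{F\supsetneq G}\gamma_F\,d(F,G)+\sum_{F\supseteq G}\min\{1,\gamma_F\psi_G(z)\}\\
&\le1+\sum_{i=0}^\infty\min\{1,2^{-i}Tf_k(z)\}\le3+\sum_{i=0}^\infty\chi_{\{Tf_k>2^i\}}(z).
\end{align*}
Integrating and summing over $k$, we obtain~\eqref{E:cost}.

If $g$ satisfies~\eqref{E:g} with $2\lambda$ in place of $\lambda$, then $2g$ satisfies~\eqref{E:g}. Hence $P_\lambda\ge2P_{2\lambda}$. So~\eqref{E:cover} and~\eqref{E:cost} yield
\[
\mu(P_{2\lambda}>1)\lesssim(C_L\|\ff\|)^q,\qquad\lambda^p\|\ff\|^p\lesssim(B_3/\lambda)^r+(C_L\|\ff\|)^q.
\]
If $C_L=0$, the first estimate gives $B_3=0$. Otherwise, put
\[
b=(B_3/C_L)^r,\qquad\xi=(\lambda/C_L)^r(C_L\|\ff\|)^q.
\]
Since $rp/q=r+p$, the second estimate reads $\xi^{p/q}\lesssim b+\xi$, and so $\xi\lesssim1+b^{q/p}$. By the first estimate,
\[
(\lambda/C_L)^r\mu(P_{2\lambda}>1)\lesssim1+b^{q/p}.
\]
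Taking the supremum over $\lambda$, we arrive at $b\lesssim1+b^{q/p}$. As $b$ is finite and $q<p$, we conclude that $b\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pot}]
By Lemmas~\ref{L:A} and~\ref{L:split}, $C\approx A(\psi)+C_L$. In the finite setting, $C_L\approx B_i$ by Lemmas~\ref{L:B12}--\ref{L:lower}. Now let the finite families of cubes and of indices $k$ increase to $\D$ and $\Z$. By monotone convergence, $C_L$, $B_1$ and $B_2$ increase to their full values.

The numbers $g_{Q,k}(\lambda)$ increase to their full values as well. Indeed, unless it vanishes, the right-hand side of~\eqref{E:g} divided by $g^p$ is strictly decreasing in $g>0$. So~\eqref{E:g} is strict for $0<g<g_{Q,k}(\lambda)$, and each such $g$ satisfies~\eqref{E:g} for all sufficiently large finite families. Consequently $P_\lambda$ and $B_3$ also increase to their full values, and $C_L\approx B_i$ in general.
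\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:trace}]
We may assume that $\beta=4^k$ on $X_k$, as this changes $C$ and $\mathcal W$ by a factor of at most $4$. Fix one of the grids. We have $c_Q=|Q|^{\alpha/n}$ and $\psi_Q=b\,c_Q\chi_Q$, where $b=(1-2^{-\alpha})^{-1}>1$. Put
\[
e_{Q,k}=4^kb\,c_Q\Big(\frac{\mu_k(Q)}{|Q|}\Big)^{\frac1p},\qquad
\mathcal E(x)=\Big(\sum_{Q\ni x}e_{Q,k}^{p'}\Big)^{\frac1{p'}}\quad\text{for $x\in X_k$}.
\]
On $Q\cap X_k$ we have $|Q|^{-1/p}[\beta\psi_Q,\psi_Q]=e_{Q,k}\le\mathcal E$, so $A(\psi)\le\|\mathcal E\|_{r,\infty}$. Solving~\eqref{E:g}, we find that
\[
b\,P_\lambda(x)=\sum_{Q\ni x}\min\big\{(e_{Q,k}/\lambda)^{p'},\,e_{Q,k}/\lambda\big\},\qquad x\in X_k.
\]
If $P_\lambda(x)>1$, then $\mathcal E(x)>\lambda$. If $P_\lambda(x)\le1$, then $e_{Q,k}/\lambda\le b$ for every $Q\ni x$, and so $(\mathcal E(x)/\lambda)^{p'}\le b^{p'-1}\cdot b\,P_\lambda(x)\le b^{p'}$. Hence $B_3\approx\|\mathcal E\|_{r,\infty}$.

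Finally, $e_{Q,k}^{p'}=(4^kb)^{p'}\big(\mu_k(Q)/|Q|^{1-\alpha p/n}\big)^{p'-1}$. Comparing balls with cubes, we see that the sum of $\mathcal E^{p'}$ over the $3^n$ grids is pointwise equivalent to $\mathcal W^{p'}$. The assertion now follows from Theorem~\ref{T:pot}.
\end{proof}

\end{document}
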